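\documentclass[reqno,12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\diag}{diag}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathbb D}

\begin{document}

\title[Exponential decay in the chiral model of TBG]
{An elementary proof of exponential decay near the hexagon in the chiral model
of twisted bilayer graphene}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hitrik and Zworski, with an appendix by Tao and Zworski, used analytic
microlocal analysis to show that at small twisting angles the eigenstates of the
chiral model are exponentially small near the hexagon through the stacking
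points. We give a short proof based on a linear ordinary differential equation
and the maximum principle. A reflection symmetry takes the place of the iterated
Poisson brackets, and decay at the corners is deduced from decay along the edges.
\end{abstract}

\maketitle

\section{Introduction}
\label{s:int}

The chiral model of twisted bilayer graphene (TBG) is the limiting case of the
Bistritzer--MacDonald Hamiltonian \cite{BM} in which
Tarnopolsky--Kruchkov--Vishwanath \cite{TKV} found exactly flat bands; see
\cite{BEWZ} and \cite{Zw} for the mathematical theory. Its zero energy states
are governed by the operator
\begin{equation}
\label{eq:D}
D(\alpha):=\begin{pmatrix} 2D_{\bar z} & \alpha U(z)\\
\alpha U(-z) & 2D_{\bar z}\end{pmatrix},\qquad
U(z):=-iK\sum_{\ell=0}^2\omega^\ell e^{i\langle z,\omega^\ell K\rangle},
\end{equation}
where $D_{\bar z}=\frac1i\partial_{\bar z}$, $K=\frac43\pi$,
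$\omega=e^{2\pi i/3}$ and $\langle z,w\rangle=\Re(z\bar w)$. The parameter
$\alpha>0$ is proportional to the reciprocal of the twisting angle. The
coefficients are periodic under $\Gamma:=3\Lambda$, where
$\Lambda:=\mathbb Z\oplus\omega\mathbb Z$.

The stacking points are $\pm z_S+\Lambda$, $z_S:=i/\sqrt3$. They are the corners
of a tiling of the plane by regular hexagons. The union of the closed edges of
this tiling is
\begin{equation}
\label{eq:H}
\mathcal H:=\Lambda+\bigcup_{\pm}\bigcup_{j=0}^2\pm\,\omega^j\,[z_S,\tfrac32z_S],
\end{equation}
and we call it {\em the hexagon}. Numerical experiments in \cite{BEWZ} indicated
that eigenstates avoid $\mathcal H$ as $\alpha\to\infty$, and that was proved by
Hitrik--Zworski \cite[Theorem 1]{HZ}, with the corners treated in an appendix by
Tao--Zworski. The purpose of this paper is to give an elementary proof of their
result:

\begin{theo}
\label{t:1}
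There are an open set $\Omega\supset\mathcal H$ and constants $C_0,c_0>0$ with
the following property. If $\alpha>0$, $k\in\CC$ and
\[
(D(\alpha)+k)u=0,\qquad u\in H^1(\CC/\Gamma;\CC^2),\qquad
\|u\|_{L^2(\CC/\Gamma;\CC^2)}=1,
\]
then $|u(z)|\le C_0e^{-c_0\alpha}$ for all $z\in\Omega$.
\end{theo}

As in \cite{HZ}, the estimate is local and extends to all derivatives. We prove
it in that form:

\begin{theo}
\label{t:2}
Let $W\subset\CC$ be an open neighbourhood of a point $z_0\in\mathcal H$. There
are a neighbourhood $\Omega\subset W$ of $z_0$ and $C_0,c_0>0$ such that, for all
$\alpha>0$, every solution $u\in L^2(W;\CC^2)$ of $D(\alpha)u=0$ satisfies
\[
|\partial^\beta u(z)|\le C_0^{|\beta|+1}\beta!\,e^{-c_0\alpha}\|u\|_{L^2(W)},
\qquad z\in\Omega,\quad \beta\in\mathbb N^2 .
\]
\end{theo}

\noindent
{\bf Remarks.} 1. No result of \cite{HZ} is used below. Besides basic facts about
linear ODEs and holomorphic functions, we need only the maximum principle for
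subharmonic functions and the solvability of the Dirichlet problem in the plane.

\noindent
2. On the open edges, \cite{HZ} obtains Theorem \ref{t:1} from a result about
general principally scalar systems, \cite[Theorem 2]{HZ}. We do not reprove that
general result, since our argument depends on the form of $D(\alpha)$. We also
make no claim about the center of the hexagon.

\medskip

The proof in \cite{HZ} adapts the theory of analytic hypoellipticity due to
Tr\'epreau \cite{Tr} and Himonas \cite{Hi}, in the framework of Sj\"ostrand
\cite{Sj}. For the determinant $q$ of the symbol of $D(\alpha)$, one checks that
$\{q,\bar q\}=0$ and $\{q,\{q,\bar q\}\}\ne0$ on the part of $q^{-1}(0)$ above the
open edges. One then puts $q$ in a symplectic normal form, constructs an adapted
FBI transform with an analytic symbol as its amplitude, and finally passes from
the analytic wave front set to pointwise bounds. The corners require a separate
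expansion of the eikonal equation to sixth order. An alternative to the
microlocal step on the open edges, due to Sj\"ostrand, is reported in
\cite[\S1, Remark 2]{HZ}; we have not seen that argument.

We keep one idea from \cite{HZ}, where it is attributed to Kashiwara: a bound
$|a|\le e^{\Phi/h}$ on a holomorphic function improves by itself when $\Phi$ is
not subharmonic. Weights whose Laplacian changes sign are also the subject of
Sj\"ostrand--Vogel \cite{SV} and Hitrik--Sj\"ostrand--Vogel \cite{HSV}. Our other
tools are classical. The Wronskian of two solutions is used in \cite{TKV} and
\cite{BEWZ}. Solving an elliptic equation in the plane along its complex
characteristics goes back to Vekua \cite{Ve}. The construction in \S\ref{s:wkb}
is the Liouville--Green method \cite[Chapter 6]{Ol}; see \cite{FLN} for
$2\times2$ systems and Dyatlov--Zeng--Zworski \cite{DZZ} for complex WKB in a
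separable model related to TBG. To our knowledge the use of the reflection, and
the passage from the edges to the corners, are new.

The paper is organized as follows. In \S\ref{s:red} we place an edge on the real
axis, with a corner at $0$, and introduce $h\simeq1/\alpha$. The two facts we need
about subharmonic functions are proved in \S\ref{s:sub}. In \S\ref{s:wkb} we
construct exact solutions $v_\pm$ of size $e^{\pm\Phi/h}$. The Wronskians
$a_\pm=\det(u,v_\pm)$ are holomorphic, and the weight satisfies
$\Phi(\bar z)=-\Phi(z)$. Hence the weight cancels in
\[
h\log|a_\pm(z)|+h\log|a_\pm(\bar z)| ,
\]
which is a subharmonic function bounded above by $o(1)$. Since $\Phi$ is not
harmonic, this function is strictly negative somewhere, and therefore everywhere.
On the edge, at distance $r$ from the corner, this gives $|u|\le e^{-cr/h}$. In
\S\ref{s:pr} we spread this bound to a disc of radius $r$ around the corner. That
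costs only a factor $e^{Cr^{3/2}/h}$, because $U$ vanishes there, and so the decay
survives when $r$ is small.

\medskip
\noindent
{\sc Notation.} $B(z,r)$ is the open disc with center $z$ and radius $r$,
$\DD:=B(0,1)$, and $\mathscr O(G)$ denotes holomorphic functions on $G$. We write
$o(1)$ for quantities tending to $0$ as $h\to0$, uniformly on compact subsets of
the set in question. Constants and $o(1)$ terms never depend on the solution $u$.
The constant $-\infty$ counts as subharmonic. Solutions are smooth by the
ellipticity of $D_{\bar z}$.

\section{Reduction to a single edge}
\label{s:red}

\subsection{Theorem \ref{t:2} implies Theorem \ref{t:1}}
If $u$ is as in Theorem \ref{t:1}, then $v:=e^{i\langle z,k\rangle}u$ solves
$D(\alpha)v=0$ on $\CC$, and $|v|=|u|$. Discs of radius $1$ embed in $\CC/\Gamma$,
so $\|v\|_{L^2(B(z_0,1))}\le1$ for every $z_0$. We apply Theorem \ref{t:2} to $v$
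with $W=B(z_0,1)$ and $\beta=0$. Finitely many of the resulting neighbourhoods
cover the compact set $\mathcal H/\Gamma$, and $|u|$ is $\Gamma$-periodic. This
gives Theorem \ref{t:1}.

\subsection{Symmetries and coordinates}
By \eqref{eq:D}, $U(\omega z)=\omega U(z)$ and
$U(z+\gamma)=e^{i\langle\gamma,K\rangle}U(z)$ for $\gamma\in\Lambda$. Consequently,
if $u=(u_1,u_2)$ is annihilated by $D(\alpha)$, then so are
\[
u(\omega z),\qquad
\big(u_1(z+\gamma),\,e^{i\langle\gamma,K\rangle}u_2(z+\gamma)\big),\qquad
\big(u_2(-z),\,-u_1(-z)\big).
\]
In view of \eqref{eq:H}, it suffices to prove Theorem \ref{t:2} for
$z_0\in[z_S,\frac32z_S]$.

We rename the original variable $\zeta$ and put
\[
\zeta=z_S+\tfrac{i\sqrt3}{2\pi}\,z,\qquad z=x+iy,\qquad h:=\tfrac{\sqrt3}{2\alpha}.
\]
The point $z_0$ becomes a real point $x_0\in[0,\frac\pi3]$, and $x_0=0$ is the
corner. Combining the terms $\ell=1,2$ in \eqref{eq:D} gives
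\[
U(\zeta)=-iK\Big(e^{iK\Re\zeta}
+2e^{-iK\Re\zeta/2}\cos\big(\tfrac{2\pi}{\sqrt3}\Im\zeta+\tfrac{2\pi}3\big)\Big).
\]
Here $K\Re\zeta=-2y/\sqrt3$ and $\frac{2\pi}{\sqrt3}\Im\zeta=x+\frac{2\pi}3$. Thus
$U(\zeta)=-iKp_1$ and $U(-\zeta)=-iKp_2$, where
\begin{equation}
\label{eq:p}
\begin{split}
p_1&:=e^{-2iy/\sqrt3}+2e^{iy/\sqrt3}\cos(x-\tfrac{2\pi}3),\\
p_2&:=e^{2iy/\sqrt3}+2e^{-iy/\sqrt3}\cos x .
\end{split}
\end{equation}
Since $D_{\bar\zeta}=\frac{2\pi i}{\sqrt3}D_{\bar z}$, the equation $D(\alpha)u=0$
becomes
\begin{equation}
\label{eq:main}
2hD_{\bar z}u=Au,\qquad A:=\begin{pmatrix}0&p_1\\p_2&0\end{pmatrix},\qquad
2D_{\bar z}=\partial_y-i\partial_x .
\end{equation}

Put $V:=p_1p_2$. From \eqref{eq:p} we read off that
\begin{equation}
\label{eq:pos}
V(x)=\big(1+2\cos(x-\tfrac{2\pi}3)\big)(1+2\cos x)>0,\qquad 0<x\le\tfrac\pi3,
\end{equation}
and that at the corner $p_1=\sqrt3\,\bar z+\frac12z^2+\mathcal O(|z|^3)$ and
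$p_2=3+\mathcal O(|z|^2)$. Therefore
\begin{equation}
\label{eq:tay}
V=3\sqrt3\,\bar z+\tfrac32z^2+\mathcal O(|z|^3).
\end{equation}
(Equivalent formulas appear in \cite[\S2.3]{HZ}.)

\subsection{Wronskians and an ordinary differential equation}
The matrix $A$ has trace zero, so
\begin{equation}
\label{eq:wr}
u,v\ \text{ solve \eqref{eq:main}}\ \Longrightarrow\
\det(u,v)\ \text{ is holomorphic.}
\end{equation}

For an entire function $g$ of $(x,y)\in\CC^2$, such as $p_j$, $A$ or $V$, we write
\[
\widetilde g(z,s):=g|_{x=z-is,\ y=s}.
\]
This is an entire function of $(z,s)$, and $\widetilde g(z,\Im z)$ is the value of
$g$ at the point $z$ of the plane. If $Y(z,s)$ is smooth, and holomorphic in $z$,
then $2D_{\bar z}[Y(z,\Im z)]=(\partial_sY)(z,\Im z)$. Hence, for such $Y$,
\begin{equation}
\label{eq:ode}
h\partial_sY=\widetilde AY\ \Longrightarrow\
z\mapsto Y(z,\Im z)\ \text{ solves \eqref{eq:main}.}
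\end{equation}
Finally, \eqref{eq:p} gives the reflection symmetry
\begin{equation}
\label{eq:refl}
\overline{\widetilde V(z,s)}=\widetilde V(\bar z,-s),\qquad z\in\CC,\ s\in\RR .
\end{equation}

\section{Subharmonic preliminaries}
\label{s:sub}

The first lemma is a version of the classical two-constants theorem
\cite[\S4.3]{Ra}.

\begin{lemm}
\label{l:two}
Let $E\subset\DD$ be a closed disc or a closed segment, not reduced to a point.
There is $\theta>0$, depending only on $E$, such that every subharmonic function
$\sigma$ on $\DD$ with $\sigma\le0$ on $\DD$ and $\sigma\le-1$ on $E$ satisfies
\[
\sigma(z)\le-\theta(1-|z|),\qquad z\in\DD .
\]
\end{lemm}

\begin{proof}
Let $g\in C(\overline\DD)$ be harmonic in $\DD\setminus E$, equal to $1$ on $E$ and
to $0$ on $\partial\DD$. The maximum principle gives $\sigma\le-g$ and $g>0$ in
$\DD$. Choose $R<1$ with $E\subset B(0,R)$ and let $m:=\min_{|z|\le R}g>0$. On the
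annulus $R\le|z|\le1$ the maximum principle gives $g\ge m\log|z|/\log R$. Since
$\log(1/|z|)\ge1-|z|$, the lemma follows.
\end{proof}

The next lemma is the source of the exponential decay.

\begin{lemm}
\label{l:odd}
Let $G=B(x_1,\rho)$ with $x_1\in\RR$. Suppose that $\Phi\in C^2(G;\RR)$ is not
harmonic and that $\Phi(\bar z)=-\Phi(z)$. There is $c>0$ such that, for every
$h$-dependent family $a\in\mathscr O(G)$ with $h\log|a|\le\Phi+o(1)$ on $G$,
\[
h\log|a(x)|\le-c\,(\rho-|x-x_1|)+o(1),\qquad x\in G\cap\RR .
\]
The $o(1)$ term in the conclusion depends on $a$ only through the one in the
hypothesis.
\end{lemm}

\begin{proof}
We may assume that $G=\DD$. The function $\Delta\Phi$ is odd under
$z\mapsto\bar z$ and is not identically zero. Hence there are $\varepsilon>0$ and
a disc $\overline{B(z_1,3t)}\subset\DD$ on which $\Delta\Phi\le-4\varepsilon$. In
that disc
\[
h\log|a|-\Phi-\varepsilon|z-z_1|^2
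\]
is subharmonic, and on its boundary it is at most $-9\varepsilon t^2+o(1)$. By the
maximum principle,
\[
h\log|a|\le\Phi-\delta+o(1)\quad\text{on }\overline{B(z_1,2t)},\qquad
\delta:=5\varepsilon t^2 .
\]
Now consider the subharmonic function
$\sigma(z):=h\log|a(z)|+h\log|a(\bar z)|$. Since $\Phi(z)+\Phi(\bar z)=0$,
\[
\sigma\le o(1)\ \text{ on }\DD,\qquad
\sigma\le-\delta+o(1)\ \text{ on }\overline{B(z_1,2t)} .
\]
Fix $\eta>0$ and $R\in(1-t,1)$. For small $h$, Lemma \ref{l:two} applies to
$z\mapsto(\sigma(Rz)-\eta)/\delta$ with $E=\overline{B(z_1,t)}$, and gives
\[
\sigma(z)\le\eta-\theta\delta(1-|z|/R),\qquad|z|<R .
\]
Here $\theta$ does not depend on $\eta$ or $R$. Letting $\eta\to0$ and $R\to1$, we
obtain $\sigma(z)\le-\theta\delta(1-|z|)+o(1)$. For real $x$ we have
$\sigma(x)=2h\log|a(x)|$, which concludes the proof.
\end{proof}

\section{WKB solutions and decay along the edge}
\label{s:wkb}

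We call a disc $G=B(x_1,\rho)$, $x_1\in\RR$, {\em admissible} if
\[
\widetilde V(z,s)\notin(-\infty,0]\qquad\text{for }z\in G,\ \ -\rho\le s\le\rho .
\]
The corner cannot lie in an admissible disc, but it does lie on the boundary of
one.

\begin{lemm}
\label{l:adm}
If $0<x_0\le\frac\pi3$, then $B(x_0,\rho)$ is admissible for all small $\rho$. The
disc $B(\rho,\rho)$ is also admissible for all small $\rho$.
\end{lemm}

\begin{proof}
The first claim follows from \eqref{eq:pos} by continuity. For the second,
\eqref{eq:tay} gives
$\widetilde V(z,s)=3\sqrt3\,(z-2is)+\mathcal O(|z|^2+s^2)$. Suppose that
$\widetilde V(z,s)\in(-\infty,0]$, where $z\in B(\rho,\rho)$ and
$s\in[-\rho,\rho]$. Taking imaginary and real parts, we find
\[
|y-2s|\le C(|z|^2+s^2),\qquad x\le C(|z|^2+s^2),
\]
with $C$ independent of $\rho$. Let $4C\rho\le1$. As $|z|\le2\rho$, the first
inequality gives $2|s|\le\frac32|z|+\frac14|s|$, so that $|s|\le|z|$. The condition
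$z\in B(\rho,\rho)$ means that $|z|^2<2\rho x$. The second inequality then gives
$x\le2C|z|^2<4C\rho x\le x$, a contradiction.
\end{proof}

For the rest of this section $G=B(x_1,\rho)$ is admissible. For $z\in G$ and
$s\in[-\rho,\rho]$ we define, using the principal branch of the square root,
\[
\lambda:=\widetilde V^{1/2},\qquad
\varphi(z,s):=\int_0^s\lambda(z,t)\,dt,\qquad
\Phi(z):=\Re\varphi(z,\Im z).
\]
The functions $\lambda$ and $\varphi$ are holomorphic in $z$, and $\Re\lambda>0$.

\begin{lemm}
\label{l:Phi}
The weight $\Phi$ satisfies $\Phi(\bar z)=-\Phi(z)$, and it is not harmonic in $G$.
\end{lemm}

\begin{proof}
By \eqref{eq:refl}, $\lambda(\bar z,-s)=\overline{\lambda(z,s)}$. Hence
$\varphi(\bar z,-s)=-\overline{\varphi(z,s)}$, which proves the first claim. Next,
$\partial_{\bar z}[\varphi(z,\Im z)]=\frac i2V^{1/2}$, so that
\begin{equation}
\label{eq:lap}
\Delta\Phi=\Re\big(2i\,\partial_zV^{1/2}\big)=-\Im\big(V^{-1/2}\partial_zV\big).
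\end{equation}
If $\Phi$ were harmonic, $(\partial_zV)^2\,\overline V$ would be real valued on
$G$. That function is real analytic on $\CC$, so it would be real valued
everywhere. But \eqref{eq:tay} shows that it equals
$27\sqrt3\,z^3+\mathcal O(|z|^4)$ near $0$.
\end{proof}

\noindent
{\bf Remark.} Up to a nonvanishing factor, \eqref{eq:lap} is the bracket
$\{q,\bar q\}$ of \cite[\S2.3]{HZ} on one sheet of $q^{-1}(0)$. Thanks to the
reflection symmetry, we only need to know that it is not identically zero.

\begin{lemm}
\label{l:wkb}
Equation \eqref{eq:main} has solutions $v_\pm$ in $G$ such that on every compact
set $L\subset G$, for $h$ small enough,
\[
|v_\pm|\le C_Le^{\pm\Phi/h},\qquad|\det(v_+,v_-)|\ge1/C_L .
\]
\end{lemm}

\begin{proof}
Since $\widetilde p_1\widetilde p_2=\lambda^2\ne0$, the matrix
\[
T:=\begin{pmatrix}\widetilde p_1&\widetilde p_1\\ \lambda&-\lambda\end{pmatrix}
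\]
is invertible, and $T^{-1}\widetilde AT=\diag(\lambda,-\lambda)$. Put
$N:=-T^{-1}\partial_sT$. The function $Y_+=e^{\varphi/h}Tb$ solves
$h\partial_sY_+=\widetilde AY_+$ exactly when
\[
\partial_sb=-\frac{2\lambda}h\begin{pmatrix}0\\b_2\end{pmatrix}+Nb .
\]
We solve this linear equation on $[-\rho,\rho]$ with $b(z,-\rho)=e_1:=(1,0)^t$.
The coefficients are holomorphic in $z\in G$, and hence so is $b$.

On $L\times[-\rho,\rho]$ the matrix $N$ is bounded and $\Re\lambda\ge1/C$. Thus
$\partial_s|b|^2\le C|b|^2$, and $b=\mathcal O(1)$. Duhamel's formula then gives
\[
b_2(z,s)=\int_{-\rho}^s\exp\Big(-\frac2h\int_t^s\lambda(z,\tau)\,d\tau\Big)
(Nb)_2(z,t)\,dt=\mathcal O(h).
\]
It follows that $\partial_sb_1=N_{11}b_1+\mathcal O(h)$, and therefore
\[
Y_+=e^{\varphi/h}\,T\big(m_+e_1+\mathcal O(h)\big),\qquad
m_+:=\exp\int_{-\rho}^sN_{11}(z,t)\,dt .
\]
For $Y_-=e^{-\varphi/h}Tb$ the equation reads
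$\partial_sb=2\lambda h^{-1}(b_1,0)^t+Nb$. We solve it in the direction of
decreasing $s$, starting from $b(z,\rho)=e_2:=(0,1)^t$. The same estimates give
\[
Y_-=e^{-\varphi/h}\,T\big(m_-e_2+\mathcal O(h)\big),\qquad
m_-:=\exp\int_{\rho}^sN_{22}(z,t)\,dt .
\]
In particular $\det(Y_+,Y_-)=(m_+m_-+\mathcal O(h))\det T$, where $m_\pm$ and
$\det T$ are continuous, nonvanishing and independent of $h$. By \eqref{eq:ode},
$v_\pm(z):=Y_\pm(z,\Im z)$ are the required solutions.
\end{proof}

We can now prove decay along the edge.

\begin{prop}
\label{p:edge}
Let $G=B(x_1,\rho)$ be admissible. There is $c>0$ such that all solutions of
\eqref{eq:main} in $G$ with $\|u\|_{L^2(G)}\le1$ satisfy
\[
h\log|u(x)|\le-c\,(\rho-|x-x_1|)+o(1),\qquad x\in G\cap\RR .
\]
\end{prop}

\begin{proof}
By \eqref{eq:wr}, $a_\pm:=\det(u,v_\pm)\in\mathscr O(G)$, and by Lemma \ref{l:wkb},
$|a_\pm|\le C_Le^{\pm\Phi/h}|u|$ on compact sets $L$. Since $\Phi$ is locally
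Lipschitz, the mean value property on $B(z,h)$ and the Cauchy--Schwarz inequality
give
\[
|a_\pm(z)|\le C_L'h^{-1}e^{\pm\Phi(z)/h},\qquad z\in L,
\]
for small $h$. Thus $h\log|a_\pm|\le\pm\Phi+o(1)$. By Lemma \ref{l:Phi}, we may
apply Lemma \ref{l:odd} to $a_\pm$ with the weight $\pm\Phi$. This gives the
desired bound with $a_\pm$ in place of $u$. Finally, Cramer's rule gives
\[
u=\frac{a_-v_+-a_+v_-}{\det(v_+,v_-)} ,
\]
and $\Phi=0$ on the real axis. Hence $|u|\le C_L(|a_+|+|a_-|)$ on $L\cap\RR$.
\end{proof}

\section{Proof of Theorem \ref{t:2}}
\label{s:pr}

Let $x_0\in[0,\frac\pi3]$, let $W$ be a neighbourhood of $x_0$, and let $u$ solve
\eqref{eq:main} in $W$ with $\|u\|_{L^2(W)}\le1$. We work at a small scale
$r\in(0,1)$ with $B(x_0,4r)\subset W$, to be fixed later. The constants $c_1$,
$C_1$ and $\theta$ below are independent of $r$.

\subsection{The gain on a segment}
Using Lemma \ref{l:adm}, we fix an admissible disc $G\subset W$, namely
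$G=B(x_0,\rho)$ if $x_0>0$ and $G=B(\rho,\rho)$ if $x_0=0$. For $r\le\rho/4$ and
$h\le h_0(r)$, Proposition \ref{p:edge} gives
\begin{equation}
\label{eq:gain}
|u|\le e^{-\nu/h}\ \text{ on }[x_0+r,x_0+2r],\qquad
\nu:=\begin{cases}c_1,&x_0>0,\\ c_1r,&x_0=0.\end{cases}
\end{equation}

\subsection{The loss on a disc}
Let $M(z,s)$ be the fundamental matrix,
\[
h\partial_sM=\widetilde AM,\qquad M(z,0)=I .
\]
It is entire in $(z,s)\in\CC^2$, and $\det M=1$, so that $\|M^{-1}\|=\|M\|$. We
claim that for all $h>0$ and all complex $z,s$ with $|z-x_0|\le4r$, $|s|\le4r$,
\begin{equation}
\label{eq:loss}
\|M(z,s)^{\pm1}\|\le r^{-1/2}e^{\mu/h},\qquad
\mu:=\begin{cases}C_1r,&x_0>0,\\ C_1r^{3/2},&x_0=0.\end{cases}
\end{equation}
For $x_0>0$ this is Gronwall's inequality on the segment $[0,s]$. For $x_0=0$ we
have $\widetilde p_1=\mathcal O(r)$ and $\widetilde p_2=\mathcal O(1)$. With
$S:=\diag(1,r^{1/2})$ this gives
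\[
S\widetilde AS^{-1}=\begin{pmatrix}0&r^{-1/2}\,\widetilde p_1\\
r^{1/2}\,\widetilde p_2&0\end{pmatrix}=\mathcal O(r^{1/2}),
\]
and \eqref{eq:loss} follows from Gronwall's inequality for $SMS^{-1}$.

The key point is that $\mu/\nu\to0$ as $r\to0$, in both cases.

\subsection{Conclusion}
Put
\[
f(z):=M(z,\Im z)^{-1}u(z).
\]
Up to sign, the components of $f$ are the Wronskians of $u$ with the columns of
$M(z,\Im z)$. By \eqref{eq:ode} and \eqref{eq:wr}, $f$ is holomorphic in $W$.
Moreover, $f=u$ on the real axis. The mean value property and \eqref{eq:loss} give
\begin{equation}
\label{eq:f}
|f|\le C_re^{\mu/h}\quad\text{on }B(x_0,3r),\qquad h>0 .
\end{equation}
After decreasing $h_0(r)$, the right hand side is at most $e^{2\mu/h}$ for
$h\le h_0(r)$. For such $h$ and for $j=1,2$, the subharmonic function
\[
\sigma(w):=\nu^{-1}\big(h\log|f_j(x_0+3rw)|-2\mu\big),\qquad w\in\DD,
\]
is nonpositive. By \eqref{eq:gain} it is at most $-1$ on $E=[\frac13,\frac23]$.
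Lemma \ref{l:two}, with the absolute constant $\theta$ belonging to this $E$,
gives
\[
h\log|f_j|\le2\mu-\tfrac23\theta\nu\quad\text{on }B(x_0,r).
\]
We now fix $r$ so small that $9\mu\le\theta\nu$. Using \eqref{eq:loss} once more,
we obtain
\begin{equation}
\label{eq:final}
|M(z,s)f(z)|\le Ce^{(3\mu-2\theta\nu/3)/h}\le Ce^{-\theta\nu/(3h)},\qquad
|z-x_0|<r,\quad|s|<r,
\end{equation}
for $h\le h_0(r)$. For $h\ge h_0(r)$ the left hand side is bounded, by
\eqref{eq:loss} and \eqref{eq:f}. Hence the final bound in \eqref{eq:final} holds
for all $h>0$, with a larger constant.

By the definition of $f$,
\[
u(x+iy)=M(x+iy,y)\,f(x+iy).
\]
The right hand side is holomorphic in the bidisc
$\{(x,y)\in\CC^2:|x-x_0|<r/2,\ |y|<r/2\}$, and by \eqref{eq:final} it is bounded
there by $Ce^{-\theta\nu/(3h)}$. Since $h=\sqrt3/(2\alpha)$, the Cauchy estimates
give Theorem \ref{t:2}, with $\Omega$ corresponding to $B(x_0,r/4)$. \qed

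\end{document}
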